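\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\est}{\mathrm{est}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rnd}{\mathrm{rnd}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\proc}[1]{\textnormal{\textsc{#1}}}

\title{Distributed Approximate All-Pairs Shortest Paths\\
in Almost Linear Time and Logarithmic Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All pairwise distances of a weighted $n$-vertex network can be computed in $\tilde O(n)$ rounds of the CONGEST model, and this is essentially optimal. The algorithms that attain this bound \cite{Nan14,LP15,BN19} keep a table with an entry per source at every vertex. They need these tables even when the desired answer is a single number, such as the weighted diameter. Processing the sources one at a time saves the memory, but takes quadratic time in the worst case. We show that, if an error of $1+\eps$ is allowed, almost linear time does not require large memory. Our deterministic algorithm lets every vertex of an undirected weighted network output $(1+\eps)$-approximate distances to all other vertices within $n\cdot 2^{O(\sqrt{\log n\log\log n})}$ rounds, for any constant $\eps>0$, while storing only \emph{$O(\log n)$ bits}. The same bounds hold for approximating the diameter, the radius and all eccentricities. For all-pairs distances and for the diameter, the running time is optimal up to a factor of $n^{o(1)}$, even among algorithms with unbounded memory.
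\end{abstract}

\section{Introduction}

\subsection{Background and Main Results}

In the distributed All-Pairs Shortest Paths problem (henceforth, APSP), each vertex of a network $G=(V,E)$ has to find its distance from each of the $n=|V|$ vertices. For unweighted networks, Holzer and Wattenhofer \cite{HW12} and Peleg et al.\ \cite{PRT12} solved the problem in $O(n)$ rounds of the CONGEST model. For weighted networks, Nanongkai \cite{Nan14} gave a randomized $(1+\eps)$-approximation algorithm with running time $\tilde O(n)$, and Lenzen and Patt-Shamir \cite{LP15} gave a deterministic one with running time $O(\eps^{-2}n\log n)$. Later, Bernstein and Nanongkai \cite{BN19} computed exact distances in $\tilde O(n)$ rounds.

These running times are tight up to polylogarithmic factors. Approximating weighted APSP within any polynomial factor takes $\Omega(n/\log n)$ rounds \cite{Nan14}. Moreover, $\tilde\Omega(n)$ rounds are needed just to compute the unweighted diameter \cite{FHW12}, or to approximate the weighted diameter within a constant factor smaller than $2$ \cite{HP15}.

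Much less is understood about the \emph{memory} that the problem requires. As is customary for problems with large output \cite{BCCHLS25}, we let a vertex emit its distances one by one, and charge it only for its working memory. (For the diameter, the radius and the eccentricities no convention is needed, since the output is one number per vertex.) The unweighted algorithms run BFS waves that follow each other without colliding, so a vertex can forget each wave soon after it passes. The weighted algorithms of \cite{Nan14,LP15,BN19} are different. They work on all sources at once, and a vertex holds tentative distances from up to $n$ of them.

The alternative is to treat the sources separately. With the Bellman--Ford algorithm this takes $O(\log n)$ bits and $O(n^2)$ rounds. With the low-memory hopset explorations of Elkin and Neiman \cite{EN17,EN18} it takes $n^{o(1)}$ bits and $(n^{3/2}+nD)\cdot n^{o(1)}$ rounds, where $D$ is the unweighted diameter. The latter bound is again quadratic when $D$ is large. See Table~\ref{tab:summary}.

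\begin{table}[h]
\centering
\small
\caption{Distributed algorithms for weighted APSP, for constant $\eps$. Memory is in bits per vertex. The entries $\Omega(n)$ account for the per-source tables of the respective algorithms.}
\label{tab:summary}
\medskip
\begin{tabular}{lcccc}
\toprule
Reference & Stretch & Time & Memory & Computation\\
\midrule
Bellman--Ford, source by source & $1$ & $O(n^2)$ & $O(\log n)$ & Deterministic\\
Nanongkai \cite{Nan14} & $1+\eps$ & $\tilde O(n)$ & $\Omega(n)$ & Randomized\\
Lenzen and Patt-Shamir \cite{LP15} & $1+\eps$ & $O(n\log n)$ & $\Omega(n)$ & Deterministic\\
Bernstein and Nanongkai \cite{BN19} & $1$ & $\tilde O(n)$ & $\Omega(n)$ & Randomized\\
Hopsets of \cite{EN17}, source by source & $1+\eps$ & $(n^{3/2}+nD)n^{o(1)}$ & $n^{o(1)}$ & Randomized\\
\textbf{This paper} & $1+\eps$ & $n^{1+o(1)}$ & $O(\log n)$ & Deterministic\\
\bottomrule
\end{tabular}
\end{table}

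To the best of our knowledge, the next question has remained unanswered even for the diameter, and even for randomized algorithms with $n^{0.99}$ bits of memory per vertex.

\medskip
\noindent\textbf{Open problem:} \textit{Can all distances in a weighted network be $(1+\eps)$-approximated in almost linear time by vertices that have little memory?}
\medskip

We show that they can, and that a constant number of machine words per vertex is enough. We devise a deterministic algorithm for $(1+\eps)$-approximate APSP in undirected graphs with polynomially bounded weights, whose memory complexity is $O(\log n)$ bits and whose running time is
\[
n\cdot 2^{O\left(\sqrt{\log n\,\cdot\,\log(\eps^{-1}\log n)}\right)}
\]
(Theorem~\ref{thm:main}). This is $n^{1+o(1)}$ whenever $1/\eps=n^{o(1)}$. Within the same bounds we approximate the diameter, the radius, and all eccentricities and closeness centralities (Corollary~\ref{cor:diam}).

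The memory bound does not depend on the degrees, and does not rely on storage in the ports. Each vertex sends the same message to all its neighbors, and reads each incoming message once, in an adversarial order.

Our result concerns approximate distances in undirected graphs. We do not construct next-hop tables, and we do not know whether similar bounds hold for exact or directed distances. We also leave it open whether the $n^{o(1)}$ overhead can be made polylogarithmic.

\subsection{Related Work}

\subsubsection{Memory Complexity}

Ben Basat et al.\ \cite{BCCHLS25} studied the CONGEST model with a cap on the local memory. They proved that for clique listing such a cap forces a polynomial slowdown. Elkin and Goldenfeld \cite{EG26} showed that for the minimum spanning tree and partwise aggregation problems, near-optimal time and message complexities are compatible with $O(\log^2 n)$ bits of memory.

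For distance problems, Lenzen asked whether compact routing schemes can be built with as little memory as their tables occupy (see \cite{EN17}, Section 1.2). Elkin and Neiman \cite{EN17,EN18} answered this question. Their schemes have stretch $O(k)$ with memory $\tilde O(n^{1/k})$, so they do not yield $(1+\eps)$-approximations. Le Gall and Magniez \cite{LM18} computed the unweighted diameter in the quantum CONGEST model with polylogarithmic memory, using a low-memory refinement of the BFS waves of \cite{PRT12}.

\subsubsection{Additional Related Work}

Our proof uses several known ideas. Hopsets were introduced by Cohen \cite{Coh00}. Ours is a deterministic variant of the Thorup--Zwick emulator \cite{TZ06}, and its stretch analysis (Claim~\ref{c:hopset}) follows Elkin and Neiman \cite{EN17} and Huang and Pettie \cite{HuP19}. We select its landmarks by a greedy rule in the spirit of Mettu and Plaxton \cite{MP03}. We bound the depth of certain shortest-path trees by perturbing the weights, similarly to \cite{KS97,Nan14}, and we separate nearby landmarks with a strongly selective family (see, e.g., \cite{CMS01}).

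To move many values up a tree without queues we use the depth-indexed time slots of \cite{EG26}. Storing the data of one vertex at nearby vertices appears, in other forms, in \cite{KKM15,BCCHLS25}. Recursive recomputation in place of storage is classical (see, e.g., \cite{Ben89}). Finally, the shape of our recursion is that of the succinct universal trees \cite{JL17} behind the recursive quasi-polynomial algorithms for parity games \cite{Par19,LPSW22}.

\subsection{Technical Overview}

The difficulty is one of latency. A shortest path may have $\Theta(n)$ edges, so the computation for one source may last $\Theta(n)$ rounds. Hence, to finish in almost linear time, almost linearly many sources must be in progress together. The entire network, however, can store only $O(n)$ distances. A typical source in progress must therefore be represented by very few values.

We arrange the computation so that slow operations involve few values. Fix a base $b=n^{o(1)}$. We select sets of \emph{landmarks} $V=A_0\supseteq A_1\supseteq\dots\supseteq A_K$, where $K=\lfloor\log_b n\rfloor$. Each landmark in $A_i$ owns a private connected set of $b^i$ vertices, which we call its \emph{bank}. In the bank it keeps its estimates for a \emph{batch} of $b^i$ sources, one estimate per vertex. On top of the landmarks we define a hopset, i.e., a set of virtual edges with which every distance is approximated by a walk of at most $\beta=n^{o(1)}$ edges. An edge of level $i$ joins two vertices of $A_i$, and corresponds to a path of $O(b^{i+1})$ edges in $G$. Thus its latency is within a factor of $O(b)$ of the size of a batch. By pipelining a whole batch through the level-$i$ edges, we relax them at a cost of $\tilde O(b^3)$ rounds per source, for every $i$.

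The vertices have no room for the hopset, or even for the trees that connect the banks. Both are designed so that their level-$i$ parts can be rebuilt, whenever they are needed, by Bellman--Ford explorations of depth $O(b^{i+1})$. Between uses, the only trace of them at a vertex is its level and one short floating-point number per level.

It remains to follow walks that mix edges of different levels. Between two level-$i$ edges, a walk may visit vertices that cannot store a level-$i$ batch. We therefore split the batch into $b$ sub-batches, and handle them recursively, one after the other. Only the results at $A_i$ are kept, and everything else is recomputed later. If each level were iterated $\beta$ times, the overhead would be about $\beta^{K}$. However, the low-level segments of a walk have at most $\beta$ edges \emph{in total}, so few of them are long. A schedule that gives most recursive calls a small budget reduces the overhead to $O(2^K\beta^2)$.

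\subsection{Structure of the Paper}

Section~\ref{s:prelim} fixes the model, the parameters and the basic routines. Landmarks and banks are the subject of Section~\ref{s:banks}. Section~\ref{s:hopset} defines the hopset and shows how to relax its edges for a batch of sources. Section~\ref{s:apsp} assembles and analyzes the APSP algorithm. The proofs for the basic routines appear in Appendix~\ref{s:app}.

\section{Preliminaries}
\label{s:prelim}

\subsection{The Computational Model}

The network is a connected undirected graph $G=(V,E)$ on $n\ge4$ vertices, with weights $w:E\to\{1,\dots,W\}$, where $W=n^{O(1)}$. Vertices have distinct $L$-bit identifiers, $L=O(\log n)$. They know $n$, $W$, $L$ and $\eps$, and start simultaneously.

We use a restricted version of the synchronous CONGEST model \cite{Pel00}. In each round a vertex sends one $O(\log n)$-bit message, the same to all its neighbors. The messages of its neighbors are then presented to it one at a time, in an arbitrary order, each together with the weight of its edge. The vertex may update its memory after each message, but cannot read the message again. The \emph{memory complexity} is the largest number of bits, including scratch space, that a vertex ever holds. Every algorithm for this model runs unchanged in the standard CONGEST model. We assume throughout that messages carry the identifier of the sender.

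\subsection{The Approximate APSP Problem}

Let $d(u,v)$ denote the weighted distance in $G$, and let $0<\eps\le1$. In the \emph{$(1+\eps)$-approximate APSP problem}, every vertex $v$ must write to a write-only output, for every $s\in V$, exactly one pair $(\mathrm{ID}(s),\tilde d(s,v))$ with
\[
d(s,v)\le\tilde d(s,v)\le(1+\eps)\,d(s,v).
\]
Decreasing $\eps$ by a factor of at most $2$, we assume that $1/\eps$ is an integer. Logarithms are to base $2$.

\subsection{Parameters and Notation}

Until Theorem~\ref{thm:main} we fix an integer $k\ge2$ that satisfies
\begin{equation}
\label{eq:k}
k^2\log(k/\eps)\le\log n .
\end{equation}
Let $b$ be the least power of two that is larger than $n^{1/k}$. Let $K=\lfloor\log_b n\rfloor$ and $N_i=b^i$. Then $b\le2n^{1/k}$, $1\le K<k$, and $N_K\le n<N_{K+1}$. We also set
\[
r=320K/\eps,\qquad \beta_i=2(r+1)^i-1,\qquad \beta=\beta_K,
\]
and let $M$ be the least power of two that is at least $2nW$.

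Write $B(x,\sigma)=\{u: d(x,u)\le\sigma\}$. For $0\le i\le K$, the \emph{level-$i$ radius} $\rho_i(x)$ is the least $\sigma\ge0$ with $|B(x,\sigma)|\ge N_i$. We put $\rho_{K+1}(x)=\infty$. Note that $\rho_0(x)=0$, and that $1\le\rho_i(x)\le nW$ for $1\le i\le K$. For $i$ in this range, $\hat\rho_i(x)$ denotes the least power of two that is at least $\rho_i(x)$.

\begin{Claim}
\label{c:hops}
Let $0\le i\le K+1$. If $d(x,u)\le\rho_i(x)$, then every shortest $x$--$u$ path has fewer than $N_i$ edges.
\end{Claim}
\begin{proof}
Since weights are positive, all vertices of the path other than $u$ are at distance less than $\rho_i(x)$ from $x$. There are fewer than $N_i$ such vertices in $G$.
\end{proof}

\subsection{Rounded Estimates}

Distance estimates are stored in floating point. Let $p=\lceil\log(16\beta/\eps)\rceil$. Let $\FF$ consist of $\infty$ and of all integers in $[0,M]$ of the form $a\cdot2^e$, with integers $0\le a<2^p$ and $e\ge0$. An element of $\FF$ takes $p+O(\log\log n)$ bits. Let $\rnd(z)$ be the least element of $\FF$ that is at least $z$. For an integer $0\le z\le M$,
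\begin{equation}
\label{eq:round}
\rnd(z)\le(1+2^{1-p})\,z\le\Bigl(1+\frac{\eps}{8\beta}\Bigr)z .
\end{equation}
Let $a\in\FF$, and let $P$ be a walk whose edges have positive integer weights. We define $\ev(a,P)$ as the result of starting from $a$ and applying $a\leftarrow\rnd(a+\omega)$ for each edge weight $\omega$ of $P$, in order. It is nondecreasing in $a$.

\begin{Claim}
\label{c:round}
If $P$ has at most $\beta$ edges and length at most $(1+\eps/4)\Delta$, where $\Delta\le nW$, then $\ev(0,P)\le(1+\eps)\Delta$.
\end{Claim}
\begin{proof}
We have $(1+\frac{\eps}{8\beta})^\beta(1+\frac{\eps}{4})\Delta\le e^{3\eps/8}\Delta\le(1+\eps)\Delta\le M$. By induction on $j$, the value after $j$ edges is at most $(1+\frac{\eps}{8\beta})^j$ times the length of these edges. Indeed, by the inductive hypothesis the number being rounded is at most $M$, so \eqref{eq:round} applies.
\end{proof}

\subsection{Basic Routines}

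All routines of this subsection use $O(\log n)$ bits of memory. The claims are proved in Appendix~\ref{s:app}.

\subsubsection{Explorations}

The routine $\proc{Explore}(S,h,\lambda)$ is a Bellman--Ford exploration from a set $S\subseteq V$, to depth $h\le n^{O(1)}$, in which an edge $e$ has \emph{cost} $w(e)+\lambda$. Here $\lambda\ge0$ is a dyadic rational with $O(\log n)$ bits. The \emph{length} of a walk in $G$ always refers to $w$.

The \emph{key} of a walk that starts in $S$ is the triple (cost, identifier of the first vertex, number of edges). Keys are compared lexicographically. Let $\kappa(v)$ be the least key of a walk from $S$ to $v$ with at most $h$ edges, if there is such a walk. A walk from $S$ to $v$ is \emph{best} if its key is $\kappa(v)$. A vertex $v$ is \emph{stable} if $\kappa(v)$ is defined, and every prefix of every best walk to $v$ is itself best.

\begin{Claim}
\label{c:explore}
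In $O(h)$ rounds, $\proc{Explore}(S,h,\lambda)$ computes the keys $\kappa(v)$, and a forest in $G$ of depth at most $h$ whose set of roots is $S$. Each vertex $v$ of the forest knows its parent, its depth, and the length $\ell(v)$ of its path from the root. Moreover:
\begin{enumerate}
\item The forest is determined by $G,S,h,\lambda$, regardless of the order in which messages are read.
\item Every stable vertex belongs to the forest, and its path from the root is a best walk.
\item If $S\neq\emptyset$ and all minimum-cost walks from $S$ to $v$ in $G$ have at most $h$ edges, then $v$ is stable.
\end{enumerate}
\end{Claim}

\subsubsection{Numbering}

\begin{Claim}
\label{c:number}
Given a rooted forest and an integer $N\le n$, the first $N$ vertices of each tree in depth-first order (children being ordered by identifier) can be numbered $0,1,2,\dots$ in $O(N)$ rounds. Given a rooted spanning tree, the vertices of any marked set can be numbered consecutively from $0$ in $O(n)$ rounds.
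\end{Claim}

At the outset, we find the vertex $v_0$ of least identifier by flooding, and run $\proc{Explore}(\{v_0\},n,0)$. By Claim~\ref{c:explore} this gives a spanning tree $T$. We use $T$ to compute a bijection $\nu:V\to\{0,\dots,n-1\}$. This takes $O(n)$ rounds. Each vertex $v$ permanently stores $\nu(v)$, and its parent and depth in $T$.

\subsubsection{Streams over Trees}

In a \emph{downward stream}, the root of a tree emits at most one $O(\log n)$-bit item per round, and every vertex repeats in the next round what it heard from its parent.

In an \emph{upward stream} with \emph{start time} $\tau$, items are $O(\log n)$-bit numbers tagged with indices $c\ge0$. A vertex at depth $\delta$ that contributes an item of index $c$ releases it in round $\tau+c-\delta$. In every round, each vertex passes to its parent the minimum of the item it releases and the items that have just come from its children. This is the time-slot rule of \cite{EG26} (see Claim B.1 there).

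\begin{Claim}
\label{c:stream}
In an upward stream, all items that meet at a vertex in one round have the same index. In round $\tau+c$ the root holds the minimum of all items of index $c$. The same holds with sums in place of minima.
\end{Claim}

\section{Storing Estimates in Banks}
\label{s:banks}

\subsection{Selecting the Landmarks}

We construct sets $V=A_0\supseteq A_1\supseteq\dots\supseteq A_K$, and put $A_{K+1}=\emptyset$. For $1\le i\le K$ they have two properties.
\begin{description}
\item[Separation.] If $x,y\in A_i$ are distinct, then every $x$--$y$ walk with at most $2N_i$ edges has length greater than $2\max\{\rho_i(x),\rho_i(y)\}$.
\item[Covering.] Every $x\in A_{i-1}$ is joined to a vertex of $A_i$ by a walk with at most $2N_i$ edges and of length at most $2\hat\rho_i(x)$.
\end{description}

\begin{Claim}
\label{c:disjoint}
If $i=0$, or if $A_i$ satisfies Separation, then the balls $B(x,\rho_i(x))$, $x\in A_i$, are pairwise disjoint. In particular, $|A_i|\le n/N_i$.
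\end{Claim}
\begin{proof}
For $i=0$ the balls are singletons. For $i\ge1$, by Claim~\ref{c:hops}, a common vertex of the balls of $x$ and $y$ gives an $x$--$y$ walk with fewer than $2N_i$ edges and of length at most $\rho_i(x)+\rho_i(y)$. This contradicts Separation. Each ball has at least $N_i$ vertices.
\end{proof}

Given $A_{i-1}$, we build $A_i$ sequentially, starting from the empty set. We perform one \emph{sweep} for each $\sigma=1,2,4,\dots,M$, in this order. In a sweep, the vertices of $A_{i-1}$ take turns. In its turn, $x$ joins $A_i$ if
\begin{enumerate}
\item[(i)] $\rho_i(x)\le\sigma$, and
\item[(ii)] no current member of $A_i$ is joined to $x$ by a walk with at most $2N_i$ edges and of length at most $2\sigma$.
\end{enumerate}

\begin{Claim}
\label{c:select}
The sets $A_1,\dots,A_K$ satisfy Separation and Covering. They can be computed in $O(Kbn\log n)$ rounds with $O(\log n)$ bits of memory.
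\end{Claim}
\begin{proof}
Condition (i) first holds for $x$ in the sweep $\sigma=\hat\rho_i(x)$. In this sweep either $x$ joins, or (ii) fails. Both cases give Covering. If (ii) fails, it also fails in all later sweeps. Hence $x$ can join only in the sweep $\hat\rho_i(x)$. Consequently, if $y$ joins after $x$, then $\hat\rho_i(y)\ge\max\{\rho_i(x),\rho_i(y)\}$, and condition (ii) for $y$ gives Separation.

To implement level $i$, we number $A_{i-1}$ using $T$. Each sweep consists of $\lfloor n/N_{i-1}\rfloor$ windows of a fixed length $O(N_i)$, and the vertex numbered $c$ uses window $c$. By Claim~\ref{c:disjoint} there are enough windows.

To test (i), run $\proc{Explore}(\{x\},N_i,0)$, and count the tree vertices with $\ell(v)\le\sigma$ by an upward stream. If $\rho_i(x)\le\sigma$, then by Claims~\ref{c:hops} and~\ref{c:explore} every vertex of $B(x,\rho_i(x))$ is counted, so the count is at least $N_i$. Otherwise the count is at most $|B(x,\sigma)|<N_i$. To test (ii), run $\proc{Explore}(\{x\},2N_i,0)$. Each member of $A_i$ whose key has cost at most $2\sigma$ then floods a signal for $2N_i$ rounds. Condition (ii) holds exactly when no signal reaches $x$.

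A sweep takes $O(N_i\cdot n/N_{i-1})=O(bn)$ rounds, and there are $O(\log n)$ sweeps per level. Since the sets are nested, a vertex only has to remember the largest $i$ for which it belongs to $A_i$.
\end{proof}

\subsection{Building and Accessing the Banks}

Both properties above bound the number of edges in a walk, and not only its length. This is what allows us to recover the structures of level $i$ by shallow explorations.

\begin{Claim}
\label{c:bank}
For $0\le i\le K$, every tree of $\proc{Explore}(A_i,N_i,0)$ has at least $N_i$ vertices.
\end{Claim}
\begin{proof}
This is trivial for $i=0$. Let $i\ge1$, $x\in A_i$ and $u\in B(x,\rho_i(x))$. By Claim~\ref{c:hops}, all shortest $x$--$u$ paths have fewer than $N_i$ edges. Suppose that another landmark $y\in A_i$ had a walk to $u$ with at most $N_i$ edges and of length at most $d(x,u)$. Then there would be an $x$--$y$ walk with fewer than $2N_i$ edges and of length at most $2\rho_i(x)$, contrary to Separation.

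Therefore the best walks to $u$ are exactly those shortest $x$--$u$ paths that have the fewest edges. A prefix of such a path is a path of the same kind to a vertex of the same ball, so it is best as well. Hence $u$ is stable. By Claim~\ref{c:explore}, the tree of $x$ contains all of $B(x,\rho_i(x))$.
\end{proof}

The \emph{level-$i$ bank} of $x\in A_i$ consists of the first $N_i$ vertices of this tree, numbered as in Claim~\ref{c:number}. We call them \emph{cells} $0,\dots,N_i-1$. They form a subtree of depth less than $N_i$ rooted at $x$, and banks of the same level are disjoint. The level-$0$ bank of $x$ is $x$ itself.

Each vertex has registers $R_0,\dots,R_K$, which hold elements of $\FF$. The \emph{content} of a cell of a level-$i$ bank is its register $R_i$. The trees and the cell numbers are not stored permanently. A subroutine that needs the level-$i$ banks rebuilds them in $O(N_i)$ rounds. By Claim~\ref{c:explore}(1), every vertex then gets the same role as before, so the contents keep their meaning.

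A landmark $x$ accesses its level-$i$ bank in two ways.
\begin{description}
\item[Reading.] The landmark announces a round $\tau$ down the bank, at least $2N_i$ rounds in advance. Each cell $c$ contributes its content, with index $c$, to an upward stream with start time $\tau$. By Claim~\ref{c:stream}, $x$ holds the content of cell $c$ in round $\tau+c$.
\item[Writing.] The landmark sends pairs $(c,z)$ in a downward stream. When $(c,z)$ reaches cell $c$, the cell sets $R_i\leftarrow\min\{R_i,\rnd(z)\}$.
\end{description}
Different landmarks of $A_i$ can do this concurrently, with different start times.

\subsection{Jobs and Batches}

The algorithm executes a sequence of \emph{jobs} $t=0,1,2,\dots$. Each job has at most one \emph{origin} $s_t\in V$, and a vertex can tell from $t$ whether it is the origin. The purpose of job $t$ is to approximate all distances from $s_t$. We specify the origins in Section~\ref{s:output}.

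A \emph{level-$i$ batch} is an interval of $N_i$ jobs that starts at a multiple of $N_i$. For $i\ge1$ it splits into $b$ batches of level $i-1$, its \emph{sub-batches}. Each level in use has one \emph{current} batch, known to all vertices. If $t$ is in the current level-$i$ batch and $x\in A_i$, we write $\est_i(t,x)$ for the content of cell $t\bmod N_i$ in the level-$i$ bank of $x$. This estimate is \emph{sound} if it is at least $d(s_t,x)$. For a job without an origin, only $\infty$ is sound.

For $i\ge1$, two subroutines move estimates between adjacent levels.
\begin{description}
\item[$\proc{Load}(i,I)$.] The sub-batch $I$ of the current level-$i$ batch becomes current at level $i-1$. All registers $R_{i-1}$ are reset to $\infty$. Each $x\in A_i$ reads its level-$i$ bank, and writes the values that belong to $I$, as they arrive, into its level-$(i-1)$ bank. Finally, if $i=1$, the origin of the single job in $I$ (if any) sets $R_0\leftarrow0$.
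\item[$\proc{Store}(i)$.] Each $x\in A_i$ reads its level-$(i-1)$ bank, and writes the values, as they arrive, into the cells of the same jobs in its level-$i$ bank.
\end{description}
Thus, for $x\in A_i$ and $t\in I$, we have $\est_{i-1}(t,x)\le\est_i(t,x)$ after \proc{Load}, and $\est_i(t,x)\le\est_{i-1}(t,x)$ after \proc{Store}. Both subroutines preserve soundness and take $O(N_i)$ rounds. A vertex takes part in one bank of each of the two levels at most, so $O(\log n)$ bits of scratch memory suffice.

\section{Relaxing a Hopset through the Banks}
\label{s:hopset}

\subsection{Bunches and Pivots}

For $0\le i\le K$ and $x\in A_i$, the \emph{bunch} of $x$ is
\[
\Gamma_i(x)=\{y\in A_i:\ 2d(x,y)<\rho_{i+1}(x)\}.
\]
It contains $x$, and $\Gamma_K(x)=A_K$.

\begin{Claim}
\label{c:bunch}
$|\Gamma_i(x)|\le b$.
\end{Claim}
\begin{proof}
Assume that $|\Gamma_i(x)|\ge2$, and let $\sigma=\max\{d(x,y):y\in\Gamma_i(x)\}$. By Claim~\ref{c:disjoint}, for every $y\in\Gamma_i(x)\setminus\{x\}$ both $\rho_i(y)$ and $\rho_i(x)$ are smaller than $d(x,y)\le\sigma$. Hence the disjoint balls $B(y,\rho_i(y))$, $y\in\Gamma_i(x)$, are all contained in $B(x,2\sigma)$. Each has at least $N_i$ vertices, while $|B(x,2\sigma)|<N_{i+1}$ because $2\sigma<\rho_{i+1}(x)$.
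\end{proof}

Let $g^*=b\lceil\log n\rceil+7$. For $1\le g\le g^*$ and $0\le j<g$, define $S_{g,j}=\{z\in A_i:\nu(z)\equiv j\pmod g\}$. The \emph{level-$i$ forests} are the results of the following $O(b^2\log^2n)$ explorations:
\begin{enumerate}
\item the \emph{bunch forests} $\proc{Explore}(S_{g,j},N_{i+1},0)$, for all $g$ and $j$ as above;
\item if $i<K$, the \emph{pivot forests} $\proc{Explore}(A_{i+1},4N_{i+1},\sigma/N_{i+1})$, for $\sigma=1,2,4,\dots,M$.
\end{enumerate}
All of them have depth at most $4N_{i+1}$, and all their roots are in $A_i$.

\begin{Claim}
\label{c:isolate}
For every $x\in A_i$ and $y\in\Gamma_i(x)$, there is a bunch forest in which $x$ lies in the tree rooted at $y$, and $\ell(x)=d(x,y)$.
\end{Claim}
\begin{proof}
Let $\Pi$ be the product of $|\nu(z)-\nu(y)|$ over $z\in\Gamma_i(x)\setminus\{y\}$. By Claim~\ref{c:bunch}, $1\le\Pi\le n^b<2^{g^*}$. Nair \cite{Nai82} showed that $\mathrm{lcm}(1,\dots,m)\ge2^m$ for all $m\ge7$. So some $g\le g^*$ does not divide $\Pi$, and hence divides none of its factors.

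Let $S=S_{g,j}$, where $j=\nu(y)\bmod g$. Then $S\cap\Gamma_i(x)=\{y\}$. Every other $z\in S$ has $2d(x,z)\ge\rho_{i+1}(x)>2d(x,y)$. So the minimum-cost walks from $S$ to $x$ are the shortest $y$--$x$ paths. By Claim~\ref{c:hops} they have fewer than $N_{i+1}$ edges, and Claim~\ref{c:explore} completes the proof.
\end{proof}

\begin{Claim}
\label{c:pivot}
Let $i<K$ and $x\in A_i$. The pivot forest with $\sigma=\hat\rho_{i+1}(x)$ contains $x$, and in it $\ell(x)\le8\rho_{i+1}(x)$.
\end{Claim}
\begin{proof}
By Covering, some walk from $A_{i+1}$ to $x$ costs at most $2\sigma+2N_{i+1}\cdot\sigma/N_{i+1}=4\sigma$. Every edge costs more than $\sigma/N_{i+1}$, so all minimum-cost walks from $A_{i+1}$ to $x$ have at most $4N_{i+1}$ edges. By Claim~\ref{c:explore}, $x$ is in the forest, and its path from the root costs at most $4\sigma\le8\rho_{i+1}(x)$. The length of a path does not exceed its cost.
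\end{proof}

The root of the tree of $x$ in Claim~\ref{c:pivot} is the \emph{pivot} $\pi_i(x)\in A_{i+1}$. If $x\in A_{i+1}$, then $\pi_i(x)=x$.

\subsection{The Hopset}

For $0\le i\le K$, let $H_i$ be the following set of undirected weighted edges on $A_i$:
\begin{enumerate}
\item for $x\in A_i$ and $y\in\Gamma_i(x)\setminus\{x\}$, an edge $\{x,y\}$ of weight $d(x,y)$;
\item for $i<K$ and $x\in A_i\setminus A_{i+1}$, an edge $\{x,\pi_i(x)\}$, whose weight is the value $\ell(x)$ of Claim~\ref{c:pivot};
\item for $i=0$, also every edge of $G$, with its own weight.
\end{enumerate}
We regard edges of different levels as distinct, even when they have the same endpoints, and write $H_{\le i}=H_0\cup\dots\cup H_i$. The weight of every edge is at least the distance in $G$ between its endpoints. The sets $H_i$ serve only in the analysis, and no vertex stores them.

\begin{Claim}
\label{c:hopset}
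For $0\le i\le K$ and $u,v\in V$, at least one of the following exists in $H_{\le i}$:
\begin{enumerate}
\item[(a)] a $u$--$v$ walk with at most $\beta_i$ edges and of length at most $(1+80i/r)\,d(u,v)$;
\item[(b)] a walk from $u$ to a vertex of $A_{i+1}$ with at most $\beta_i$ edges and of length at most $20\,d(u,v)$.
\end{enumerate}
\end{Claim}
\begin{proof}
We use induction on $i$. Write $\Delta=d(u,v)$. If $u=v$ then (a) is trivial, so let $\Delta>0$.

Let $i=0$, so that $\beta_0=1$. If $v\in\Gamma_0(u)$, a single edge gives (a). Otherwise $\rho_1(u)\le2\Delta$, and the walk from $u$ to $\pi_0(u)$ has at most one edge and length at most $16\Delta$. This gives (b).

Let $i\ge1$. Partition $[0,\Delta]$ into $r$ intervals of length $\Delta/r$. Group the vertices of a shortest $u$--$v$ path according to the interval that contains their distance from $u$. This cuts the path into $m\le r$ subpaths, each of length at most $\Delta/r$, with consecutive subpaths joined by single edges of $G$. Let $u_j$ and $v_j$ be the first and last vertices of the $j$th subpath. Call the subpath \emph{good} if (a) holds for $u_j,v_j$ at level $i-1$. Every walk built below consists of at most $r+1$ walks given by the inductive hypothesis, and of at most $r$ other edges. It therefore has at most $(r+1)\beta_{i-1}+r=\beta_i$ edges.

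If all subpaths are good, we replace each by its walk and obtain (a). Otherwise, let $j\le j'$ be the indices of the first and the last subpaths that are not good. Since (a) is symmetric, (b) holds at level $i-1$ both for the pair $(u_j,v_j)$ and for the pair $(v_{j'},u_{j'})$. We get a walk from $u_j$ to some $x\in A_i$, and a walk from $v_{j'}$ to some $y\in A_i$, each of length at most $20\Delta/r$. Hence
\[
d(x,y)\le d(u_j,v_{j'})+40\Delta/r .
\]

Suppose that $y\in\Gamma_i(x)$. Go from $u$ to $u_j$ using the walks of the good subpaths, and continue to $x$. Cross to $y$ by an edge of $H_i$, unless $x=y$. Then go to $v_{j'}$, and on to $v$ using the walks of the good subpaths. The length is at most $(1+80(i-1)/r)\Delta+80\Delta/r$, which gives (a).

Suppose that $y\notin\Gamma_i(x)$. Then $i<K$ and $\rho_{i+1}(x)\le2d(x,y)\le2(1+40/r)\Delta$. Go from $u$ to $x$ as before, and then to $\pi_i(x)$. Since $80K/r\le1/4$ and $r\ge320$, Claim~\ref{c:pivot} bounds the length by
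\[
\tfrac54\Delta+\tfrac{20}{r}\Delta+16\bigl(1+\tfrac{40}{r}\bigr)\Delta=\bigl(17.25+\tfrac{660}{r}\bigr)\Delta<20\Delta .
\]
This gives (b).
\end{proof}

For $i=K$, case (b) is impossible because $A_{K+1}=\emptyset$. As $80K/r=\eps/4$, Claim~\ref{c:round} yields:

\begin{corollary}
\label{cor:hopset}
For all $s,v\in V$ there is an $s$--$v$ walk $P$ in $H_{\le K}$ with at most $\beta$ edges, such that $\ev(0,P)\le(1+\eps)\,d(s,v)$.
\end{corollary}

\subsection{Relaxing One Level for a Whole Batch}

The subroutine $\proc{Relax}(i)$ rebuilds the level-$i$ banks, and then goes over the level-$i$ forests one at a time. It builds the forest $F$, performs the two passes below, and discards $F$.
\begin{description}
\item[Downward pass.] Each root of $F$ reads its bank, and emits the pairs (cell number $c$, content $z$) in a downward stream over its tree in $F$. Each non-root landmark $x\in A_i$ of the tree, on receiving $(c,z)$, writes $(c,z+\ell(x))$ into its own bank.
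\item[Upward pass.] Let $\tau$ be the round that comes $4N_{i+1}+2N_i$ rounds after the pass begins. Each non-root landmark $x\in A_i$ of $F$, at depth $\delta(x)$ in $F$, reads its bank with start time $\tau-\delta(x)$. It thus holds the content $z$ of cell $c$ in round $\tau+c-\delta(x)$. At that moment it releases $z+\ell(x)$, with index $c$, into an upward stream over $F$ with start time $\tau$. Each root writes the resulting minima into its own bank as they arrive.
\end{description}
If $i=0$, there is one more round. Every vertex sends its register $R_0$. For every value $z$ that it receives over an edge $e$, it sets $R_0\leftarrow\min\{R_0,\rnd(z+w(e))\}$.

\begin{Claim}
\label{c:relax}
$\proc{Relax}(i)$ takes $O(N_i\cdot b^3\log^2n)$ rounds and $O(\log n)$ bits of scratch memory. It changes only level-$i$ estimates, never increases them, and preserves soundness. Let $t$ be a job of the current level-$i$ batch, and let $\{x,y\}\in H_i$ have weight $\omega$. If $\est_i(t,x)\le a$ before the call, then $\est_i(t,y)\le\rnd(a+\omega)$ after it.
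\end{Claim}
\begin{proof}
Each of the $O(b^2\log^2n)$ forests is built and used within $O(N_{i+1})$ rounds. A vertex lies in at most one level-$i$ bank and in at most one tree of $F$. So it serves $O(1)$ streams, with one item of each per round, and one $O(\log n)$-bit message per round carries them all.

Writing never increases a register. Every value written for a landmark is an estimate of another landmark for the same job, plus the length of a path of $G$ between the two. So soundness is preserved.

Edges of $G$ are handled by the additional round. For any other edge of $H_i$, Claims~\ref{c:isolate} and~\ref{c:pivot} provide a forest in which one endpoint is a root, and the other lies in its tree with $\ell=\omega$. If the root is $x$, the downward pass writes a value of at most $a+\omega$ for $y$. If the root is $y$, the upward pass does so, by Claim~\ref{c:stream}.
\end{proof}

\section{Computing All-Pairs Distances via Batches}
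\label{s:apsp}

Let $Q=\lceil\log(\beta+1)\rceil$. The algorithm consists of the two recursive procedures of Algorithm~\ref{alg:main}. Their control flow depends only on the parameters. We pad each call of \proc{Load}, \proc{Store} and \proc{Relax} to a fixed duration that depends only on its level. All vertices can then execute the procedures in lockstep.

\begin{algorithm}[h]
\caption{Processing the current level-$i$ batch}
\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Close}{$i,q$}
  \If{$q<0$} \Return \EndIf
  \State $\proc{Close}(i,q-1)$ \label{l:first}
  \State $\proc{Relax}(i)$ \label{l:rel1}
  \If{$i>0$}
    \For{each sub-batch $I$ of the current level-$i$ batch}
      \State $\proc{Load}(i,I)$; \ $\proc{Close}(i-1,q)$; \ $\proc{Store}(i)$ \label{l:down}
    \EndFor
  \EndIf
  \State $\proc{Relax}(i)$ \label{l:rel2}
  \State $\proc{Close}(i,q-1)$ \label{l:second}
\EndProcedure
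\Statex
\Procedure{Report}{$i$}
  \State $\proc{Close}(i,Q)$ \label{l:rep}
  \If{$i=0$}
    \State every vertex takes $R_0$ as its \emph{answer} for the current job
  \Else
    \For{each sub-batch $I$ of the current level-$i$ batch, in increasing order}
      \State $\proc{Load}(i,I)$; \ $\proc{Report}(i-1)$
    \EndFor
  \EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

The main loop goes over the level-$K$ batches in increasing order. For each batch, it resets all registers $R_K$ to $\infty$ and calls $\proc{Report}(K)$.

We record three immediate facts. First, all estimates in use are sound. Secondly, $\proc{Close}(i,q)$ never increases a level-$i$ estimate, and neither procedure at level $i$ changes the registers of higher levels. Thirdly, every call at level $0$ follows a call of $\proc{Load}(1,\cdot)$, so during it $\est_0(t,s_t)=0$, provided that the current job $t$ has an origin.

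\subsection{Following a Walk across Levels}

The \emph{size} of a walk is its number of vertices, counted with multiplicity.

\begin{Claim}
\label{c:close}
Let $0\le i\le K$ and $q\ge-1$, and let $t$ be a job of the current level-$i$ batch with origin $s$. Let $P$ be a walk in $H_{\le i}$ of size less than $2^{q+1}$, from a vertex $x$ to a vertex $y\in A_i$, and let $a\in\FF$. Suppose that when $\proc{Close}(i,q)$ is called,
\begin{equation}
\label{eq:pre}
x=s,\qquad\text{or}\qquad x\in A_i\ \text{ and }\ \est_i(t,x)\le a .
\end{equation}
Then $\est_i(t,y)\le\ev(a,P)$ when it returns.
\end{Claim}
\begin{proof}
We use induction on $i+q$. For $q=-1$ there is no such walk, so let $q\ge0$.

Removing the level-$i$ edges splits $P$ into walks $P_1,\dots,P_m$, some of which may be single vertices. Their sizes add up to the size of $P$. Let $x_l$ and $y_l$ be the first and last vertices of $P_l$. All of these vertices, except possibly $x_1$, are in $A_i$. Let $a_l$ and $a'_l$ be the values of $\ev(a,\cdot)$ on the prefixes of $P$ that end at $x_l$ and at $y_l$, respectively.

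Let $j$ be the least index for which $P_1,\dots,P_j$ have total size at least $2^q$, or $j=m$ if there is none. The part of $P$ from $x_1$ to $y_{j-1}$ (if $j>1$) has size less than $2^q$. So does the part from $x_{j+1}$ to $y_m$ (if $j<m$).

After line~\ref{l:rel1}, condition \eqref{eq:pre} holds for $x_j$ and $a_j$. For $j=1$ this is the assumption. For $j>1$, the inductive hypothesis gives $\est_i(t,y_{j-1})\le a'_{j-1}$ after line~\ref{l:first}, and then Claim~\ref{c:relax} gives $\est_i(t,x_j)\le a_j$.

Next, $\est_i(t,y_j)\le a'_j$ before line~\ref{l:rel2}. If $i=0$, then $P_j$ is a single vertex, and this follows from \eqref{eq:pre} and from $\est_0(t,s)=0$. If $i>0$, consider line~\ref{l:down} for the sub-batch that contains $t$. After \proc{Load}, condition \eqref{eq:pre} holds for $x_j$ and $a_j$ at level $i-1$. The walk $P_j$ lies in $H_{\le i-1}$, has size less than $2^{q+1}$, and ends in $A_i\subseteq A_{i-1}$. By induction, $\est_{i-1}(t,y_j)\le a'_j$ after $\proc{Close}(i-1,q)$, and \proc{Store} carries this bound to level $i$.

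If $j=m$ we are done. Otherwise, line~\ref{l:rel2} gives $\est_i(t,x_{j+1})\le a_{j+1}$. By induction, line~\ref{l:second} then gives $\est_i(t,y)\le a'_m=\ev(a,P)$.
\end{proof}

\subsection{Delivering the Distances}
\label{s:output}

\begin{Claim}
\label{c:report}
Every vertex $v$ obtains exactly one answer for each job, in increasing order of jobs. If the job has origin $s$, the answer lies between $d(s,v)$ and $(1+\eps)\,d(s,v)$. If it has no origin, the answer is $\infty$.
\end{Claim}
\begin{proof}
The order of the answers is clear from Algorithm~\ref{alg:main}. The lower bound and the last assertion follow from soundness.

For the upper bound, fix a job $t$ with origin $s$, and let $P$ be the $s$--$v$ walk of Corollary~\ref{cor:hopset}. Its size is at most $\beta+1<2^{Q+1}$. If $P$ meets $A_i$, let $z_i$ be the last occurrence of a vertex of $A_i$ on $P$, and let $a_i$ be the value of $\ev(0,\cdot)$ on the prefix that ends there. For each $i$, exactly one call $\proc{Report}(i)$ is made with $t$ in the current level-$i$ batch. We show by downward induction on $i$ that, if $P$ meets $A_i$, then $\est_i(t,z_i)\le a_i$ after line~\ref{l:rep} of this call.

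Both endpoints of an edge of level above $i$ are in $A_{i+1}$. Hence, if $P$ does not meet $A_{i+1}$ (in particular, if $i=K$), the prefix of $P$ up to $z_i$ lies in $H_{\le i}$. We apply Claim~\ref{c:close} to it, with $x=s$ and $a=0$. Otherwise, $z_i$ does not precede $z_{i+1}$, and the part of $P$ from $z_{i+1}$ to $z_i$ lies in $H_{\le i}$. By the inductive hypothesis, the preceding call of \proc{Load} ensures that $\est_i(t,z_{i+1})\le a_{i+1}$. We apply Claim~\ref{c:close} to this part, with $a=a_{i+1}$.

Finally, $z_0=v$ and $a_0=\ev(0,P)\le(1+\eps)\,d(s,v)$.
\end{proof}

Each distance has to be output together with the identifier of its source. Flooding the identifiers one at a time would be too slow, so we encode them by jobs as well. Each $s\in V$ gets the $L+1$ consecutive jobs $(L+1)\nu(s)+j$, for $0\le j\le L$. The job with $j=0$ has origin $s$. A job with $j\ge1$ has origin $s$ if the $j$th bit of $\mathrm{ID}(s)$ is $1$, and has no origin otherwise. The last level-$K$ batch is completed with jobs without an origin, whose answers are ignored. Since $N_K\le n$, there are at most $2n(L+1)$ jobs.

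A vertex $v$ keeps its answer for $j=0$ as $\tilde d(s,v)$. By Claim~\ref{c:report}, each of the next $L$ answers is finite exactly when the corresponding bit of $\mathrm{ID}(s)$ is $1$. After these answers, $v$ outputs $(\mathrm{ID}(s),\tilde d(s,v))$ and erases both values. This solves the $(1+\eps)$-approximate APSP problem.

\subsection{Analysis of Complexity}

\begin{Claim}
\label{c:time}
The algorithm takes $n^{1+3/k}\cdot(k/\eps)^{O(k)}\cdot\log^3n$ rounds.
\end{Claim}
\begin{proof}
Apart from its recursive calls, a call of \proc{Close} or \proc{Report} at level $i$ makes at most two calls of \proc{Relax} and at most $2b$ calls of \proc{Load} and \proc{Store}. By Claim~\ref{c:relax}, these take at most $CN_i$ rounds, for some $C=O(b^3\log^2n)$.

Let $N_i\cdot f(i,q)$ be the running time of $\proc{Close}(i,q)$, and put $f(-1,q)=f(i,-1)=0$. As $bN_{i-1}=N_i$, for $i,q\ge0$ we have
\[
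f(i,q)\le2f(i,q-1)+f(i-1,q)+C .
\]
It follows by induction that $f(i,q)\le C(4^{q+1}2^{i+1}-1)$. Indeed, this holds when $i=-1$ or $q=-1$, and
\[
2(4^{q}2^{i+1}-1)+(4^{q+1}2^{i}-1)+1=4^{q+1}2^{i+1}-2 .
\]

The procedure $\proc{Report}(i)$ is called once for every $N_i$ jobs. So the number of rounds per job is at most
\[
\sum_{i=0}^{K}\bigl(f(i,Q)+C\bigr)\le C\cdot4^{Q+1}2^{K+2}=O\bigl(2^K\beta^2b^3\log^2n\bigr).
\]
There are $O(n\log n)$ jobs. Also, $b^3\le8n^{3/k}$ and $2^K\beta^2=(k/\eps)^{O(k)}$. The resulting bound dominates the time needed to compute $T$, $\nu$ and the landmarks (Claim~\ref{c:select}).
\end{proof}

\begin{Claim}
\label{c:memory}
The memory complexity of the algorithm is $O(\log n)$ bits.
\end{Claim}
\begin{proof}
A vertex stores four kinds of data.
\begin{enumerate}
\item Its identifier, its number $\nu$, its parent and depth in $T$, its landmark level, the parameters, and the output pair being assembled. These take $O(\log n)$ bits.
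\item The registers $R_0,\dots,R_K$. Since $p=O(k\log(k/\eps))$, they take $O(k^2\log(k/\eps)+k\log\log n)$ bits. This is $O(\log n)$ by \eqref{eq:k}, which also implies that $k\le\sqrt{\log n}$.
\item The recursion stack. A nested call of \proc{Close} decreases $i+q$, and a nested call of \proc{Report} decreases $i$. So there are $O(K+Q)=O(\log n)$ frames. We store $i$ and $q$ only for the innermost frame. Every other frame keeps its return point in $O(1)$ bits, and this determines how to restore $i$ and $q$. The current batches are given by the index of the level-$K$ batch and by one sub-batch index per level, that is, by $O(\log n)+K\log b=O(\log n)$ bits.
\item The scratch memory of the single call of \proc{Load}, \proc{Store} or \proc{Relax} that is in progress, including its round counter. It takes $O(\log n)$ bits, and is released when the call ends.
\end{enumerate}
The preprocessing uses $O(\log n)$ bits by Claim~\ref{c:select}.
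\end{proof}

Choosing $k$ gives our main result.

\begin{theorem}
\label{thm:main}
For every $0<\eps\le1$, the $(1+\eps)$-approximate APSP problem on undirected $n$-vertex networks with polynomially bounded positive integer weights can be solved deterministically in the CONGEST model in
\[
n\cdot2^{O\left(\sqrt{\log n\,\cdot\,\log(\eps^{-1}\log n)}\right)}
\]
rounds, with $O(\log n)$ bits of memory per vertex. This holds even if each vertex must send the same message to all its neighbors, and reads its incoming messages once, in an adversarial order.
\end{theorem}
\begin{proof}
Let $\Lambda=\log(\eps^{-1}\log n)\ge1$. If $\Lambda>\frac14\log n$, the stated bound allows $\Theta(n^2)$ rounds. In this case we run $n$ iterations of Bellman--Ford from each source in turn, in the order given by $\nu$, with the identifier of the source attached to the messages.

Otherwise let $k=\lfloor\sqrt{(\log n)/\Lambda}\rfloor\ge2$. Then $k\le\log n$, so $\log(k/\eps)\le\Lambda$, and \eqref{eq:k} holds. Each of $n^{3/k}$, $(k/\eps)^{O(k)}$ and $\log^3n$ is $2^{O(\sqrt{\Lambda\log n})}$. The theorem follows from Section~\ref{s:output} and from Claims~\ref{c:time} and~\ref{c:memory}.
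\end{proof}

The \emph{eccentricity} of $v$ is $\max_s d(s,v)$, and its \emph{closeness centrality} is the reciprocal of $\sum_s d(s,v)$. The weighted \emph{diameter} and \emph{radius} are the largest and the smallest eccentricity.

\begin{corollary}
\label{cor:diam}
Within the time and memory bounds of Theorem~\ref{thm:main}, every vertex can compute $(1+\eps)$-approximations of its eccentricity, of its closeness centrality, and of the weighted diameter and radius of the network.
\end{corollary}
\begin{proof}
Instead of emitting its estimates, a vertex maintains their maximum and their sum, in $O(\log n)$ bits. At the end, the largest and the smallest of the maxima are collected and announced over $T$ in $O(n)$ rounds.
\end{proof}

\appendix

\section{Analysis of the Basic Routines}
\label{s:app}

A vertex of a rooted forest stores the identifier of its parent, and does not store its children. A message meant for the parent names the parent. A message meant for the children is recognized by them from the identifier of its sender. In each routine below, a vertex reading its messages only maintains a minimum or a sum, or picks out the message of one specified neighbor. Thus $O(\log n)$ bits suffice, and the order of the messages is irrelevant.

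\subsection{Explorations}

\begin{proof}[Proof of Claim~\ref{c:explore}]
Appending an edge $e$ to a walk adds $(w(e)+\lambda,0,1)$ to its key, and this preserves strict lexicographic inequalities. Each $s\in S$ starts with the key $(0,\mathrm{ID}(s),0)$. In each of $h$ rounds, every vertex sends its current key, if it has one. It then keeps the least among its own key and the extensions of the received ones. By induction on the number of rounds, this computes $\kappa$. Costs are positive, so the vertices of $S$ keep their initial keys.

In one more round the final keys are exchanged. A vertex $v\notin S$ chooses as its parent the neighbor $u$ of least identifier that satisfies $\kappa(u)+(w(u,v)+\lambda,0,1)=\kappa(v)$, if there is one. The third coordinate drops by one along each parent pointer, so the pointers form no cycle. The vertices of $S$ now send a wave down the pointers for $h$ rounds, carrying the depth and the length. The vertices that it reaches form the forest. The tree path to such a vertex $v$ has key $\kappa(v)$, so it is a best walk. No choice depends on the order of the messages, which proves (1).

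For (2), we show that every stable vertex $v$ is reached, by induction on the third coordinate of $\kappa(v)$. If it is $0$, then $v\in S$. Otherwise, by stability, the next-to-last vertex of a best walk to $v$ is an eligible parent. So $v$ has some parent $u$. Every best walk to $u$, extended by the edge $\{u,v\}$, has key $\kappa(v)$ and is therefore a best walk to $v$. Hence all its prefixes are best, and $u$ is stable. By induction $u$ is reached, at a depth smaller than $h$, and so $v$ is reached too.

Under the assumption of (3), a best walk to $v$ has the least key among \emph{all} walks from $S$ to $v$. If one of its prefixes were not best, replacing this prefix by a best walk would produce a walk to $v$ with a smaller key. So $v$ is stable.
\end{proof}

\subsection{Numbering}

\begin{proof}[Proof of Claim~\ref{c:number}]
In each tree, a token that carries a counter performs a depth-first traversal. Before each move, all vertices announce their parents. If the holder $v$ has the token for the first time, it passes it to its child of least identifier. If it got the token back from a child $u$, it passes it to the child of least identifier larger than $\mathrm{ID}(u)$. If there is no such child, it returns the token to its parent. In each case $v$ computes one minimum over the announcements, so a move takes $O(1)$ rounds.

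A vertex takes the value of the counter, and increments it, when it is first visited. Each edge is crossed at most once in each direction, so the first $N$ vertices are visited within $2N$ moves. For the second assertion, the token traverses the whole tree, and only marked vertices take numbers.
\end{proof}

\subsection{Streams}

\begin{proof}[Proof of Claim~\ref{c:stream}]
When an item of index $c$ is released, the round number and the depth add up to $\tau+c$. An item moves one level up per round, so this sum does not change. Hence the items held at depth $\delta$ in round $\tau'$ all have index $\tau'+\delta-\tau$. Items of different indices are thus never combined, and all items of index $c$ have been combined at the root in round $\tau+c$.
\end{proof}

\end{document}
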